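\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Mixed integrals and a dissection into prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Milman and Rotem that
the integral of a linear combination of quasi-concave functions is a polynomial
in the coefficients. The region under the graph is cut into countably many
prisms, and the volume of each prism is a monomial. Minkowski's theorem on mixed
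volumes is not assumed. It is obtained along the way, for bounded and unbounded
sets alike, with no induction on the dimension and no limit of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The theory of mixed volumes begins with a theorem of Minkowski. To recall it,
write $|K|$ for the Lebesgue measure of $K\subseteq\R^n$, and let
$\eps=(\eps_1,\ldots,\eps_m)$ denote a vector of positive numbers.

\begin{thm*}[Minkowski]
For non-empty convex sets $K_1,\ldots,K_m\subseteq\R^n$ there is an expansion
\begin{equation}\label{eq:mink}
|\eps_1K_1+\cdots+\eps_mK_m|
=\sum_{i_1,\ldots,i_n=1}^m\eps_{i_1}\cdots\eps_{i_n}V(K_{i_1},\ldots,K_{i_n}),
\end{equation}
whose coefficients lie in $[0,\infty]$, are symmetric in the indices, and do not
depend on $\eps$.
\end{thm*}

The coefficients are, by definition, the mixed volumes. Since the sets may be
unbounded, the polynomial may be identically $+\infty$. In that case it does not
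determine its coefficients, and we take the mixed volumes to be the suprema of
the mixed volumes of inscribed polytopes.

Milman and Rotem \cite{MR} found a version of this theorem for functions. A
function $f:\R^n\to[0,\infty)$ is quasi-concave if all its level sets
$K_t(f)=\{x: f(x)\ge t\}$ are convex. Their operations on such functions are
\[
(f\oplus g)(x)=\sup_{y+z=x}\min\{f(y),g(z)\},\qquad
(\lambda\odot f)(x)=f(x/\lambda)\quad(\lambda>0),
\]
and their main result \cite[Theorem 6]{MR} is the following.

\begin{thm*}[Milman--Rotem]
If $f_1,\ldots,f_m$ are quasi-concave, then
\[
F(\eps)=\int_{\R^n}(\eps_1\odot f_1)\oplus\cdots\oplus(\eps_m\odot f_m)
\]
is a homogeneous polynomial of degree $n$ with coefficients in $[0,\infty]$.
\end{thm*}

Its coefficients, the mixed integrals, are the integrals over $t$ of the mixed
volumes of the level sets. The full statement is Theorem \ref{thm:main} below.
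It does not require the upper semicontinuity assumed in \cite{MR}.

Let us describe the existing proof. In \cite{MR} the level sets of a sum are
computed under a compactness assumption, which is then removed outside a
countable set of levels. One then quotes \eqref{eq:mink} at every level. The
first part becomes immediate if one uses strict level sets, as Bobkov, Colesanti
and Fragal\`a do in \cite[Section 2.4]{BCF}, and we have nothing to add to it.
All the remaining difficulty is in \eqref{eq:mink}, which is itself the case
$f_i=\ind_{K_i}$ of the theorem. Its usual proof has three stages. Polytopes are
treated by induction over their facets \cite[Section 5.1]{Sch}, or by mixed
subdivisions \cite{Bet,HS}. Compact sets are then reached by approximation in the
Hausdorff metric, and unbounded sets need a second limit. There is also an
analytic proof, due to Gromov \cite{Gro}, based on the images of gradient maps
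and a change of variables.

Our aim is to replace this whole chain by one elementary observation. Fix a dense
sequence in each set. A point of the Minkowski sum can usually be written in many
ways as a combination of the chosen points, and we select the lexicographically
least way. Whether a representation is least depends only on which points it
uses, and not on $\eps$. Sorting by the points used therefore cuts the sum into
direct sums of simplices, whose volumes are monomials in $\eps$. Section
\ref{sec:least} makes this precise. In section \ref{sec:main} we apply it to all
levels at once and obtain $F$ as a series of monomials. Apart from linear algebra
and Fubini's theorem, we only use the fact that a convex set is measurable and
has the same volume as its closure. Section \ref{sec:infinite} checks that the
coefficients obey the convention above. It plays no part in the proof of
polynomiality, nor in the formula for the coefficients when $F$ is finite.

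For finitely many points the dissection is known. The vectors $b_j$ below form
the Cayley embedding \cite{Stu,HRS}, and the cells come from its placing
triangulation \cite[Sections 4.3 and 9.2]{DRS}. Such constructions were used by
Verschelde, Gatermann and Cools \cite{VGC} to compute mixed volumes, and by
Jochemko and Sanyal \cite{JS} to prove monotonicity results. The description of a
triangulation by supports of optimal solutions comes from linear programming (see
\cite[Proposition 2.3]{HT}), and Nathanson and Ruzsa \cite{NR} used
lexicographically least representations to count sumsets. What we have not found
in the literature is the use of an infinite sequence. It is this that removes
both limits and lets a single list of points serve every level.

\section{Least representations}\label{sec:least}

Fix a finite or infinite sequence $a_1,a_2,\ldots$ in $\R^n$, with repetitions
allowed, and give each index $j$ a color $c(j)\in\{1,\ldots,m\}$. Put
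\[
b_j=(a_j,e_{c(j)})\in\R^n\times\R^m,
\]
where $e_1,\ldots,e_m$ is the standard basis. For a set $J$ of indices in which
every color occurs, let $C_i(J)=\conv\{a_j: j\in J,\ c(j)=i\}$.

The letters $\lambda,\mu,v$ will denote real sequences with finite support
contained in $J$. We order them by writing $\mu\prec\lambda$ if
$\mu_j<\lambda_j$ at the \emph{last} index where they differ. A
\emph{representation} of $x\in\R^n$ is a sequence $\lambda\ge0$ with
\[
\sum_j\lambda_jb_j=(x,\eps).
\]
The last $m$ coordinates say that the weights of color $i$ add up to $\eps_i$.
Hence $x$ has a representation if and only if $x\in\sum_i\eps_iC_i(J)$.

\begin{defn}\label{def:cell}
Let $S\subseteq J$ be a finite set in which every color occurs, and let
$d_i(S)+1$ be the number of its elements of color $i$.
\begin{enumerate}
\item The \emph{cell} $Z_S(\eps)$ is the set of points that have a representation
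with support exactly $S$. We write $w_S=|Z_S(1,\ldots,1)|$.
\item An \emph{obstruction} to $S$ in $J$ is a sequence $v\prec0$ such that
$\sum_jv_jb_j=0$ and $v_j\ge0$ for all $j\notin S$. The family of sets $S$ with
no obstruction in $J$ is denoted by $\A(J)$.
\end{enumerate}
\end{defn}

Notice that $Z_S(\eps)$ does not depend on $J$, and that $\A(J)$ does not depend
on $\eps$. We use the notation $\eps^d=\prod_i\eps_i^{d_i}$,
$|d|=\sum_id_i$ and $d!=\prod_id_i!$.

\begin{prop}\label{prop:cells}
The set $\sum_i\eps_iC_i(J)$ is the disjoint union of the cells $Z_S(\eps)$,
$S\in\A(J)$. Such a cell has volume $w_S\,\eps^{d(S)}$ if $|d(S)|=n$, and volume
$0$ otherwise.
\end{prop}

\begin{proof}
Every $x\in\sum_i\eps_iC_i(J)$ has a least representation. Indeed, choose $N$
such that $x$ has a representation supported in $[1,N]$. These representations
form a compact set, on which we minimize $\lambda_N$, then $\lambda_{N-1}$, and
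so on. Any representation not supported in $[1,N]$ is larger than the result.

A representation $\lambda$ of $x$, with support $S$, is the least one if and only
if $S\in\A(J)$. For if $\mu\prec\lambda$ also represents $x$, then $\mu-\lambda$
is an obstruction to $S$. Conversely, if $v$ is an obstruction, then
$\lambda+\delta v\ge0$ for small $\delta>0$, and this is a smaller representation
of $x$. So $x$ lies in $Z_S(\eps)$ for exactly one $S\in\A(J)$, namely the
support of its least representation.

Now fix $S\in\A(J)$. We have $Z_S(\eps)=\sum_i\eps_i\Delta_i$, where $\Delta_i$
consists of the convex combinations, with positive weights, of the points of $S$
of color $i$. The vectors $b_j$, $j\in S$, are linearly independent, since a
non-trivial relation $v$ among them would make $v$ or $-v$ an obstruction. If $j$
and $k$ have the same color, then $b_j-b_k=(a_j-a_k,0)$. It follows that the
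linear space $E_i$ parallel to $\Delta_i$ has dimension $d_i(S)$, and that the
sum $E_1+\cdots+E_m$ is direct. If $|d(S)|<n$, the cell lies in a hyperplane.
Otherwise $|d(S)|=n$, and the linear map which multiplies each $E_i$ by $\eps_i$
carries $Z_S(1,\ldots,1)$ onto a translate of $Z_S(\eps)$. Its determinant is
$\eps^{d(S)}$.
\end{proof}

The cells are convex and there are countably many of them. Adding their volumes,
we get
\begin{equation}\label{eq:sum}
\Bigl|\sum_i\eps_iC_i(J)\Bigr|=\sum_{|d|=n}\gamma_d(J)\,\eps^d,
\qquad\text{where}\quad
\gamma_d(J)=\sum_{S\in\A(J),\ d(S)=d}w_S.
\end{equation}

\begin{example}
In $\R$, take the points $0,1,0,1$ with colors $1,1,2,2$. Up to scaling, the only
relation among the $b_j$ is $v=(-1,1,1,-1)$, and it obstructs the sets containing
both indices $1$ and $4$. The five remaining sets cut $[0,\eps_1+\eps_2]$ into
three points and the intervals $(0,\eps_1)$ and $(\eps_1,\eps_1+\eps_2)$.
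\end{example}

\section{Polynomiality of the integral}\label{sec:main}

We can now prove the theorem, together with the formula for its coefficients.

\begin{thm}\label{thm:main}
Let $f_1,\ldots,f_m:\R^n\to[0,\infty)$ be quasi-concave, and put
$M=\min_i\sup f_i$. Then $F$ is a homogeneous polynomial of degree $n$ with
coefficients in $[0,\infty]$. More precisely,
\begin{equation}\label{eq:main}
F(\eps)=\sum_{i_1,\ldots,i_n=1}^m\eps_{i_1}\cdots\eps_{i_n}
\int_0^MV\bigl(K_t(f_{i_1}),\ldots,K_t(f_{i_n})\bigr)\,dt.
\end{equation}
\end{thm}

\begin{proof}
The integrand in the definition of $F$ is
\[
h(x)=\sup\Bigl\{\min_if_i(y_i):\ \sum_i\eps_iy_i=x\Bigr\}.
\]
The sets $\{h>t\}=\sum_i\eps_i\{f_i>t\}$ are convex, so $h$ is measurable. The
set $L_t=\sum_i\eps_iK_t(f_i)$ is empty for $t>M$, and
$\{h>t\}\subseteq L_t\subseteq\{h\ge t\}$. By Fubini's theorem the volumes of
both outer sets integrate over $t>0$ to $\int h$. Therefore
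\begin{equation}\label{eq:layers}
F(\eps)=\int_0^M|L_t|\,dt.
\end{equation}

Next we choose the points. For every $i$ and every ball $U$ with rational center
and radius, take a sequence in $U$ along which $f_i$ tends to $\sup_Uf_i$, using
a constant sequence if the supremum is attained. Give these points the color $i$.
For every $y\in U$, one of them satisfies $f_i(a)\ge f_i(y)$. List all the chosen
points as $a_1,a_2,\ldots$, and for $0<t<M$ put
\[
J_t=\{j: f_{c(j)}(a_j)\ge t\}.
\]
Then $C_i(J_t)$ is a dense subset of the non-empty convex set $K_t(f_i)$. Hence
$\sum_i\eps_iC_i(J_t)$ is a dense convex subset of $L_t$, and has the same
volume. By \eqref{eq:sum},
\begin{equation}\label{eq:level}
|L_t|=\sum_{|d|=n}\gamma_d(J_t)\,\eps^d.
\end{equation}

For each $S$, the set $I_S=\{t\in(0,M): S\in\A(J_t)\}$ is an interval, possibly
empty. This is because the condition $S\subseteq J_t$ persists when $t$
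decreases, while the absence of an obstruction in $J_t$ persists when $t$
increases. So we may integrate \eqref{eq:level} term by term. Writing $|I_S|$ for
the length of $I_S$, we obtain
\begin{equation}\label{eq:series}
F(\eps)=\sum_{|d|=n}\eps^d\int_0^M\gamma_d(J_t)\,dt
=\sum_{S:\ |d(S)|=n}|I_S|\,w_S\,\eps^{d(S)}.
\end{equation}
This proves that $F$ is a polynomial of the required kind.

Finally, \eqref{eq:level} is the expansion \eqref{eq:mink} for the sets
$K_t(f_i)$. Thus
\[
\gamma_d(J_t)=\frac{n!}{d!}\,V\bigl(K_t(f_{i_1}),\ldots,K_t(f_{i_n})\bigr),
\]
where each $i$ appears $d_i$ times among $i_1,\ldots,i_n$. When $|L_t|<\infty$
this is the definition of the mixed volumes, and otherwise it is Proposition
\ref{prop:coeff} below. Substituting in \eqref{eq:series} gives \eqref{eq:main}.
\end{proof}

Formula \eqref{eq:series} describes the dissection of the title. The prisms
$Z_S(\eps)\times I_S$ are disjoint, and up to a null set they fill the region
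under the graph of $h$. As $\eps$ varies, their heights stay fixed and the volume
of each base changes by a monomial factor.

\begin{rem}
In \cite{MR} the integrals in \eqref{eq:main} run up to $\infty$, with the mixed
volume understood as $0$ when one of the sets is empty. The two versions agree
whenever one of $f_{i_1},\ldots,f_{i_n}$ has supremum $M$. This covers functions
of equal height. It also covers the coefficient of $\eps_1\cdots\eps_n$ when
$m=n$, which is the mixed integral
\[
V(f_1,\ldots,f_n)=\int_0^\infty V\bigl(K_t(f_1),\ldots,K_t(f_n)\bigr)\,dt.
\]
In general the cutoff at $M$ is necessary. For $n=1$, $f_1=2\cdot\ind_{[0,1]}$
and $f_2=\ind_{[0,1]}$ we have $F=\eps_1+\eps_2$, although
$\int_0^\infty|K_t(f_1)|\,dt=2$.
\end{rem}

\section{Mixed volumes of unbounded sets}\label{sec:infinite}

To conclude, we check the conventions concerning the symbol $V$. For polytopes,
\eqref{eq:sum} allows us to define $n!\,V(P_1,\ldots,P_n)$ as the coefficient of
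$\delta_1\cdots\delta_n$ in $|\sum_k\delta_kP_k|$. For non-empty convex sets, put
\[
V(K_1,\ldots,K_n)=\sup\bigl\{V(P_1,\ldots,P_n):\ P_k\subseteq K_k
\text{ are polytopes}\bigr\}.
\]
The next proposition shows that these numbers, each depending only on its own $n$
arguments, are exactly the coefficients found above, whether finite or not.

\begin{prop}\label{prop:coeff}
Suppose that $C_i(J)$ is a dense subset of the convex set $K_i$ for every $i$. If
each $i$ appears $d_i$ times among $i_1,\ldots,i_n$, then
\[
\gamma_d(J)=\frac{n!}{d!}\,V(K_{i_1},\ldots,K_{i_n}).
\]
\end{prop}

\begin{proof}
First let $J$ be finite, so that the $K_i$ are polytopes, and let $p$ be the
polynomial \eqref{eq:sum}. The identity \eqref{eq:sum} remains true when some
$\eps_i$ vanish, since $|K+rB|\to|K|$ as $r\to0$ for a compact set $K$ and the
unit ball $B$. By convexity $\delta K_i+\delta'K_i=(\delta+\delta')K_i$, so
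\[
\Bigl|\sum_k\delta_kK_{i_k}\Bigr|=p\Bigl(\sum_k\delta_ke_{i_k}\Bigr).
\]
The coefficient of $\delta_1\cdots\delta_n$ on the right is
$\partial_{i_1}\cdots\partial_{i_n}p=d!\,\gamma_d(J)$, as claimed.

For general $J$, put $J^N=J\cap[1,N]$ with $N$ large. The last non-zero entry of
an obstruction to $S$ is negative, so its index belongs to $S$. Hence
$\A(J^N)=\{S\in\A(J): S\subseteq J^N\}$, and $\gamma_d(J^N)$ increases to
$\gamma_d(J)$. One consequence is that $V$ is monotone on polytopes: list the
vertices of the smaller polytopes first. So the two definitions of $V$ agree on
polytopes. Another is that, with $P_i^N=C_i(J^N)$,
\[
\frac{d!}{n!}\,\gamma_d(J)=\lim_{N\to\infty}V(P^N_{i_1},\ldots,P^N_{i_n})
\le V(K_{i_1},\ldots,K_{i_n}).
\]

For the reverse inequality, take polytopes $Q_k\subseteq K_{i_k}$ and shrink each
by a factor $\theta<1$ towards a relative interior point of $K_{i_k}$. A dense
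convex subset of $K_{i_k}$ contains its relative interior, so the shrunken
polytope lies in $C_{i_k}(J)$, and hence in $P^N_{i_k}$ for large $N$. By
monotonicity the limit is at least $\theta^nV(Q_1,\ldots,Q_n)$. Let $\theta\to1$
and take the supremum over the $Q_k$.
\end{proof}

In particular, for functions of equal height, \eqref{eq:main} also holds when
some but not all of the $\eps_i$ are zero, if the corresponding summands are
omitted and $0\cdot\infty=0$. It suffices to apply Theorem \ref{thm:main} to the
remaining functions.

\end{document}
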